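\documentclass[10pt,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\id}{\mathbbm1}
\newcommand{\Gu}{G_{\mathrm u}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Symmetric geometric measure of quantum discord for any number of permutation-invariant parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric geometric measure of quantum correlation is the squared Hilbert-Schmidt distance to the closest fully classical state. For $N$ qubits its definition involves $2N$ measurement angles. We prove that two angles suffice for every permutation-invariant state and every $N$, because it is optimal to measure all qubits along one axis. The case $N=2$ is a conjecture of Miranowicz \emph{et al.} The measure can therefore be computed in time polynomial in $N$, and it is determined by the purity and the Husimi function up to $1/N$. In every local dimension above two, identical bases can fail to be optimal. We prove that they lose at most a factor of two, whatever the dimension and the number of parties. Under amplitude damping, we bound the number of sudden changes by a polynomial in $N$ and obtain the evolution of large W states explicitly.
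\end{abstract}

\maketitle

\section{Introduction}

A quantum state need not be entangled for its correlations to be disturbed by every local measurement. Quantum discord quantifies this effect \cite{OZ,HV}. One way to treat all parties alike is to ask how far the state lies from the classical states, those that are diagonal in a product of local orthonormal bases. Relative entropy was used for this purpose in \cite{Modi}. The Hilbert-Schmidt (HS) distance, introduced for one-sided discord in \cite{Dakic}, leads to the symmetric geometric measure $G$ \cite{Shi,Xu1}.

The obstacle to using $G$ is the optimization over all local bases. Shi, Jiang and Du \cite{Shi} reduced it from four angles to two for a pair of qubits, solved several special families, and studied the evolution under amplitude damping. Xu \cite{Xu2} extended the measure to $N$ parties and evaluated it for three classes of states. For $N$ qubits the general expression contains $2N$ angles, and the method of \cite{Shi} removes only two of them.

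Many multipartite states of interest are permutation invariant, and one would like to measure all parties in the same basis. Miranowicz \emph{et al.} \cite{Mir} asked whether this is optimal for two parties. They proved it for two qubits with a semidefinite correlation matrix, conjectured it for all swap-invariant two-qubit states, and suspected that it may fail in higher dimensions. Cui, Tian and Yang \cite{Cui} argued from examples that the closest classical state in Hellinger distance inherits permutation or translation invariance. Symmetry has also been used to reduce the number of angles in the entropic global discord \cite{GC}. We know of no general proof for the geometric measure.

The corresponding question for entanglement is settled. The closest product state to a symmetric pure state can be chosen symmetric \cite{Hub}, in line with Banach's theorem on best rank-one approximation \cite{Banach,Fried}. That theorem does not apply to discord, since a measurement is a projection of higher rank in operator space. Other higher-rank versions of Banach's theorem are known to be false \cite{MK}.

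In this paper we answer the question for qubits and determine what survives in higher dimension. For any number of qubits, one axis for each group of exchangeable qubits is optimal (Theorem~\ref{thm:qubit}). Thus two angles suffice for all permutation-invariant $N$-qubit states, and the conjecture of \cite{Mir} holds. In arbitrary dimension, identical bases give $G$ within a factor of two (Theorem~\ref{thm:two}). Exact optimality fails in every dimension above two, and the factor cannot be lowered below $3/2$ (Theorem~\ref{thm:fail}).

We then turn to dynamics. Identical local noise preserves permutation invariance, so the reduction holds at all times. This allows us to extend the study of sudden changes in \cite{Shi} to many qubits.

\section{Definitions and notations}

\subsection{Hilbert-Schmidt distance}

Consider $N\ge2$ parties of dimension $d$. Let $V$ be the real space of Hermitian $d\times d$ matrices, with $\langle A,B\rangle=\Tr AB$, and let $V_0$ be its traceless part. The Hermitian operators of the whole system form $V^{\otimes N}$.

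A von Neumann measurement in the basis $\{\ket{e_s}\}$ acts as $P(B)=\sum_s\bra{e_s}B\ket{e_s}\,\ket{e_s}\bra{e_s}$. This is an orthogonal projection on $V$ that fixes $\id$ and preserves $V_0$. A local measurement of all parties is a map $E=P_1\otimes\dots\otimes P_N$. For Hermitian $A$ we put
\begin{align}
 F_A(E)&=\|EA\|^2=\sum_{\mathbf s}\bra{\mathbf s}A\ket{\mathbf s}^2,\\
 G(A)&=\min_E\|A-EA\|^2=\|A\|^2-\max_EF_A(E),
\end{align}
where $\ket{\mathbf s}$ runs over the product basis.

If $\chi$ is diagonal in that basis, then $\|\rho-\chi\|^2=\|\rho-E\rho\|^2+\|E\rho-\chi\|^2$. So $G(\rho)$ is the squared distance from a state $\rho$ to the set of all classical states \cite{Xu1,Xu2,Mir}.

Replacing $A$ by $aA+b\id$ multiplies every $\|A-EA\|^2$ by $a^2$. Any example built from a Hermitian operator therefore gives an example that is a state.

For a qubit, a basis is specified by a unit vector $\pm\vec k\in\mathbb R^3$, called its axis. As in \cite{Shi}, we also write real vectors as kets.

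\subsection{Permutation symmetry}

Fix a partition of the parties into $b$ groups. We call $A$ \emph{invariant} if it commutes with every permutation of parties within a group. We call $E$ \emph{uniform} if $P_i=P_j$ whenever $i$ and $j$ lie in the same group. The minimum of $\|A-EA\|^2$ over uniform $E$ is denoted by $\Gu(A)$. Clearly $G\le\Gu$.

The term \emph{permutation invariant} refers to $b=1$. Such a state may be mixed, and it need not be supported on the symmetric subspace of $(\mathbb C^d)^{\otimes N}$.

\subsection{Quantum channel}

The amplitude damping (AD) channel couples a qubit to its own environment through
\begin{equation}\label{AD}
 \ket0\mapsto\ket{00},\qquad
 \ket1\mapsto\gamma\ket{10}+\sqrt{1-\gamma^2}\,\ket{01}.
\end{equation}
The second label belongs to the environment, which is traced out. We write $p=\gamma^2=e^{-\kappa t}$.

\section{Geometric measures of quantum correlation}

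\subsection{Qubits}

We begin with two exchangeable qubits inside a larger system. Their axes will be compared with the two bisectors. Passing to bisectors is a familiar device for symmetric multilinear forms (compare \cite{Hub,Fried}). What we need here is an exact identity for a sum of squares that also contains the local Bloch vectors.

\begin{lemma}\label{lem:pair}
Let $A$ commute with the swap of two qubits. Fix the measurements of all other parties, and write $f(\vec k,\vec\ell\,)$ for $F_A$ as a function of the two remaining axes. If $\vec k\ne\pm\vec\ell$, write
\begin{equation}
 \vec k=c\,\vec u+s\,\vec v,\qquad \vec\ell=c\,\vec u-s\,\vec v,
\end{equation}
with $\vec u,\vec v$ orthonormal, $c,s>0$ and $c^2+s^2=1$. Then
\begin{equation}\label{pair}
 f(\vec k,\vec\ell\,)\le c^2f(\vec u,\vec u)+s^2f(\vec v,\vec v).
\end{equation}
\end{lemma}

\begin{proof}
For each basis vector $\ket\alpha$ of the other parties, $A_\alpha=\bra\alpha A\ket\alpha$ is a swap-invariant Hermitian two-qubit operator. Let $a_\alpha$ be its trace. Its two Bloch vectors equal the same vector $\vec x_\alpha$, and its correlation matrix $(T_\alpha)_{ij}=\Tr[A_\alpha(\sigma_i\otimes\sigma_j)]$ is symmetric. Summing the squares of the diagonal entries gives
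\begin{equation*}
 4f=\sum_\alpha\Big[a_\alpha^2+\langle x_\alpha|k\rangle^2
 +\langle x_\alpha|\ell\rangle^2+\bra kT_\alpha\ket\ell^2\Big].
\end{equation*}
For each $\alpha$, dropping the index,
\begin{align*}
 \langle x|k\rangle^2+\langle x|\ell\rangle^2
 &=2c^2\langle x|u\rangle^2+2s^2\langle x|v\rangle^2,\\
 \bra kT\ket\ell&=c^2\bra uT\ket u-s^2\bra vT\ket v,
\end{align*}
where the second line uses the symmetry of $T$. Now use $c^2y^2+s^2z^2-(c^2y-s^2z)^2=c^2s^2(y+z)^2$. It shows that the right side of \eqref{pair} minus the left side equals
\begin{equation*}
 \frac{c^2s^2}{4}\sum_\alpha\big(\bra uT_\alpha\ket u+\bra vT_\alpha\ket v\big)^2\ge0.
\end{equation*}
\end{proof}

Aligning one pair may undo the alignment of another, so the lemma cannot simply be applied pair by pair. A convexity argument removes this difficulty.

\begin{theorem}\label{thm:qubit}
For any number of qubits, any partition into groups, and any invariant Hermitian operator $A$,
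\begin{equation}
 G(A)=\Gu(A).
\end{equation}
If only one uniform measurement is optimal, then no other measurement is optimal.
\end{theorem}

\begin{proof}
To a list of axes $\mathbf k=(\vec k_1,\dots,\vec k_N)$ assign one $3\times3$ matrix for each group $g$:
\begin{equation*}
 S(\mathbf k)=\Big(\sum_{i\in g}\ket{k_i}\bra{k_i}\Big)_g .
\end{equation*}
The lists that maximize $F_A$ form a nonempty compact set. Let $\mathcal C$ be the convex hull of its image under $S$. Then $\mathcal C$ is the convex hull of its extreme points, and each extreme point is $S(\mathbf k)$ for some optimal $\mathbf k$.

Suppose that $\mathbf k$ is optimal and not uniform, so that $\vec k_i\ne\pm\vec k_j$ for some $i,j$ in one group. Apply Lemma~\ref{lem:pair} to this pair. Let $\mathbf k'$ be obtained by replacing both axes by $\vec u$, and $\mathbf k''$ by replacing both by $\vec v$. Since $c,s>0$, inequality \eqref{pair} forces both new lists to be optimal. Moreover,
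\begin{equation*}
 \ket{k_i}\bra{k_i}+\ket{k_j}\bra{k_j}=2c^2\ket u\bra u+2s^2\ket v\bra v .
\end{equation*}
Hence $S(\mathbf k)=c^2S(\mathbf k')+s^2S(\mathbf k'')$ with $S(\mathbf k')\ne S(\mathbf k'')$, and $S(\mathbf k)$ is not extreme. Every extreme point thus comes from a uniform optimal list, which proves $G=\Gu$.

If there is only one uniform optimal measurement, $\mathcal C$ is a single point whose matrices all have rank one. In every optimal list, the axes of each group must then agree up to sign with those of that measurement.
\end{proof}

A uniform measurement maps invariant states to invariant states. The closest classical state can therefore be chosen with the symmetry of $\rho$.

Theorem~\ref{thm:qubit} leaves $2b$ angles. If some group consists of a single qubit, two more can be removed by the step used in \cite{Shi}. With the other axes fixed, let $a_\alpha$ and $\vec x_\alpha$ be the trace and Bloch vector of the one-qubit operator $\bra\alpha A\ket\alpha$. Then $2F_A=\sum_\alpha(a_\alpha^2+\langle x_\alpha|k\rangle^2)$, and maximizing over $\vec k$ is a $3\times3$ eigenvalue problem. The two-angle reduction of \cite{Shi} is the case of two groups with one qubit each.

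We now give three consequences for $b=1$.

\subsubsection{Explicit formula}

A permutation-invariant state is specified by the $O(N^3)$ numbers
\begin{equation*}
 r_\mu=\Tr\big[\rho\,\big(\sigma_1^{\otimes\mu_1}\otimes\sigma_2^{\otimes\mu_2}
 \otimes\sigma_3^{\otimes\mu_3}\otimes\id\big)\big],
\end{equation*}
where $|\mu|=\mu_1+\mu_2+\mu_3\le N$. Put $\mu!=\mu_1!\mu_2!\mu_3!$. The correlation of $j$ qubits measured along $\vec n$ is
\begin{equation*}
 m_j(\vec n)=\sum_{|\mu|=j}\frac{j!}{\mu!}\,r_\mu\,n_1^{\mu_1}n_2^{\mu_2}n_3^{\mu_3}.
\end{equation*}

\begin{corollary}\label{cor:formula}
For every permutation-invariant $N$-qubit state,
\begin{equation}\label{formula}
 G(\rho)=\Tr\rho^2-\frac1{2^N}\max_{|\vec n|=1}\sum_{j=0}^N\binom Nj m_j(\vec n)^2 .
\end{equation}
From rational data $r_\mu$, one can compute $G(\rho)$ to $L$ binary digits in time polynomial in $N$, $L$ and the input length.
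\end{corollary}

\begin{proof}
The $2^N$ tensor products of $\id$ and $\vec n\cdot\vec\sigma$ are orthogonal, have squared norm $2^N$, and span the range of the uniform measurement along $\vec n$. Theorem~\ref{thm:qubit} then gives \eqref{formula}. In the same way,
\begin{equation*}
 \Tr\rho^2=2^{-N}\sum_\mu\frac{N!}{\mu!\,(N-|\mu|)!}\,r_\mu^2 .
\end{equation*}
The sum in \eqref{formula} is a polynomial of degree at most $2N$ in three variables. For a fixed number of real variables, solvability of a system of polynomial inequalities is decidable in time polynomial in the number, degree and bit length of the polynomials \cite{BPR}. Bisection on the value of the maximum completes the proof.
\end{proof}

For $N=2$ the sum in \eqref{formula} is $1+2\langle x|n\rangle^2+\bra nT\ket n^2$, with no condition on the signs of the eigenvalues of $T$. This is the statement conjectured in \cite{Mir}.

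\subsubsection{States of many qubits}

Let $q(\vec n)$ be the probability that all qubits give the outcome $+$ along $\vec n$. This is the spin Husimi function of $\rho$.

\begin{corollary}\label{cor:husimi}
For every permutation-invariant $N$-qubit state,
\begin{equation}
 0\le\Tr\rho^2-\max_{\vec n}\big[q(\vec n)^2+q(-\vec n)^2\big]-G(\rho)\le\frac1N .
\end{equation}
\end{corollary}

\begin{proof}
Measure all qubits along $\vec n$, and let $w_j$ be the probability of exactly $j$ minus signs. All strings with $j$ minus signs are equally likely, so $F_\rho=\sum_jw_j^2/\binom Nj$. The terms $j=0$ and $j=N$ are $q(\vec n)^2$ and $q(-\vec n)^2$. The others sum to at most $1/N$, because $\binom Nj\ge N$ and $\sum_jw_j=1$. Now apply Theorem~\ref{thm:qubit}.
\end{proof}

\subsubsection{Hellinger distance}

The HS distance is not contractive under channels, which is a known drawback of geometric discord \cite{Piani}. The Hellinger distance $\|\sqrt\rho-\sqrt\chi\|$ is contractive, and it reduces to the HS problem for $\sqrt\rho$ \cite{Cui,RSI}. Indeed, for $\chi$ diagonal in a given basis, the Cauchy-Schwarz inequality gives $\max_\chi\Tr\sqrt\rho\sqrt\chi=F_{\sqrt\rho}(E)^{1/2}$. The maximum is attained at $\chi\propto(E\sqrt\rho)^2$.

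If $\rho$ is invariant, so is $\sqrt\rho$. By Theorem~\ref{thm:qubit}, every invariant multiqubit state has an invariant closest classical state in Hellinger distance as well.

\subsection{Higher dimensions}

Bases in dimension $d>2$ have no bisectors with the properties used above. A different argument shows that the loss from identical bases is bounded independently of $d$ and $N$. It is an operator form of the second moment method \cite{CE}.

\begin{theorem}\label{thm:two}
Let $d$, $N$ and the partition be arbitrary, let $A$ be invariant, and let $E=P_1\otimes\dots\otimes P_N$. One can choose a member of each group such that the uniform measurement $E'$, which applies that member's basis to the whole group, satisfies
\begin{equation}\label{two}
 \|A-E'A\|^2\le2\|A-EA\|^2 .
\end{equation}
In particular, $G(A)\le\Gu(A)\le2G(A)$.
\end{theorem}

\begin{proof}
All maps below act on $V^{\otimes N}$, and a superscript $(i)$ indicates action on the $i$th factor. Put $Q_j=1-P_j$. For a group $g$ of size $n$ define
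\begin{equation*}
 \bar Q_g=\frac1n\sum_{j\in g}Q_j,\quad
 K_g=\sum_{j\in g}Q_j^{(j)},\quad
 H_g=\sum_{i\in g}\bar Q_g^{(i)} .
\end{equation*}
Let $K=\sum_gK_g$ and $H=\sum_gH_g$. Both are positive semidefinite, $EK=0$, and $H$ commutes with the permutations within groups.

\emph{First moment.} Suppose that $\phi$ and $\psi$ are fixed by the permutations of $g$. Then $\langle\phi,Q_j^{(i)}\psi\rangle$ does not depend on $i\in g$, so
\begin{equation}\label{first}
 \langle\phi,K_g\psi\rangle=\langle\phi,H_g\psi\rangle .
\end{equation}

\emph{Second moment.} We claim that every invariant $\psi$ satisfies
\begin{equation}\label{second}
 \|K\psi\|^2\le\langle\psi,H(1+H)\psi\rangle .
\end{equation}
For different groups $g$ and $h$, the vector $K_h\psi$ is fixed by the permutations of $g$, and $H_g\psi$ is fixed by those of $h$. Two applications of \eqref{first} give $\langle K_g\psi,K_h\psi\rangle=\langle H_g\psi,H_h\psi\rangle$. It remains to show that
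\begin{equation*}
 \|K_g\psi\|^2\le\langle\psi,H_g\psi\rangle+\|H_g\psi\|^2 .
\end{equation*}
This is trivial for $n=1$. Otherwise label two members of $g$ as $1$ and $2$, and put $\beta=\langle\bar Q_g^{(1)}\psi,\bar Q_g^{(2)}\psi\rangle$. The $Q_j$ are projections and $\psi$ is invariant, so
\begin{align*}
 \|K_g\psi\|^2&=\langle\psi,K_g\psi\rangle
 +\sum_{i\ne j}\langle\psi,Q_i^{(1)}Q_j^{(2)}\psi\rangle\\
 &\le\langle\psi,H_g\psi\rangle+n^2\beta .
\end{align*}
In the last step we added the terms $i=j$, which are nonnegative. On the other hand, $\beta\le\|\bar Q_g^{(1)}\psi\|^2$ by Cauchy-Schwarz and invariance. Hence
\begin{equation*}
 \|H_g\psi\|^2=n\|\bar Q_g^{(1)}\psi\|^2+n(n-1)\beta\ge n^2\beta ,
\end{equation*}
and \eqref{second} follows.

\emph{Lower bound for $E$.} Take $\psi=(1+H)^{-1}A$, which is invariant, and set
\begin{equation*}
 \tau=\langle A,H\psi\rangle=\langle\psi,H(1+H)\psi\rangle .
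\end{equation*}
By \eqref{first}, the relation $EK=0$, and \eqref{second},
\begin{equation*}
 \tau=\langle A-EA,K\psi\rangle\le\|A-EA\|\sqrt\tau .
\end{equation*}
Thus $\tau\le\|A-EA\|^2$.

\emph{Upper bound for $E'$.} Choose a member $j(g)$ of each group uniformly at random, and put $H'=\sum_g\sum_{i\in g}Q_{j(g)}^{(i)}$. The mean of $H'$ is $H$. As a sum of commuting projections, $H'$ has nonnegative integer eigenvalues, and $E'$ projects onto its kernel. Therefore
\begin{equation*}
 1-E'\le2\big[1-(1+H')^{-1}\big].
\end{equation*}
The inverse is operator convex on positive definite matrices \cite{Bhatia}, so the mean of $(1+H')^{-1}$ is at least $(1+H)^{-1}$. The mean of $\|A-E'A\|^2$ is then at most $2\tau$, and some choice satisfies \eqref{two}.
\end{proof}

Some loss is unavoidable.

\begin{theorem}\label{thm:fail}
(a) For every $d\ge3$ there is a separable swap-invariant two-qudit state with $G<\Gu$.

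(b) Let $m>N\ge2$ and $d=2m$. The supremum of $\Gu/G$ over nonclassical permutation-invariant states is at least
\begin{equation}\label{ratio}
 \frac{4-m/(m-1)}{4-N/(N-1)}>1 .
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:qudit}. Theorem~\ref{thm:qubit} and part (a) answer the question of \cite{Mir} in full: identical bases are optimal for all swap-invariant states if and only if $d=2$.

For $N=2$ the ratio \eqref{ratio} tends to $3/2$ as $m\to\infty$. The best universal constant in $\Gu\le CG$ thus lies between $3/2$ and $2$. When the common basis must be one of the given ones, as in \eqref{two}, the state of part (a) shows that $2$ is sharp.

\subsection{Other symmetries and distances}

Two further remarks show the limits of Theorem~\ref{thm:qubit}.

(i) Translation invariance is not enough. Consider
\begin{equation*}
 A=\sigma_1\otimes\sigma_2\otimes\sigma_3+\sigma_2\otimes\sigma_3\otimes\sigma_1
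 +\sigma_3\otimes\sigma_1\otimes\sigma_2 .
\end{equation*}
The three coordinate axes give $F_A=8$, whereas a common axis gives $8(3n_1n_2n_3)^2\le8/3$. A cyclically invariant classical state that commutes with $\vec n\cdot\vec\sigma$ on one qubit does so on all of them. Hence, for small $\epsilon\neq0$, no closest classical state to $\rho\propto\id+\epsilon A$ is cyclically invariant. Taking $\sqrt\rho\propto\id+\epsilon A$ gives the same conclusion for the Hellinger distance.

(ii) The theorem does not extend to the relative entropy of discord \cite{Modi}, which is the minimum over $E$ of the increase in von Neumann entropy from $\rho$ to $E\rho$.

\begin{proposition}\label{prop:ent}
There is a swap-invariant two-qubit X state whose relative entropy of discord is not attained by a common axis.
\end{proposition}

The proof is in Appendix~\ref{app:ent}.

\section{Dynamics of quantum correlation}

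Let a permutation-invariant $N$-qubit state evolve under the same AD channel on each qubit. The state stays permutation invariant, so \eqref{formula} holds at all times. Shi, Jiang and Du \cite{Shi} found two-qubit examples in which $G$ changes suddenly twice. The reduction to one axis limits the number of such events for every $N$.

\begin{corollary}
There is an absolute constant $C$ such that, for every permutation-invariant initial state of $N$ qubits, $G(t)$ is real analytic at all but at most $N^C$ times $t>0$.
\end{corollary}

\begin{proof}
Each $r_\mu$ is a polynomial in $\gamma$ of degree at most $2N$. By \eqref{formula}, the graph of the continuous function $\gamma\mapsto G$ is defined by a first-order formula with a fixed number of variables and a fixed number of polynomials, of degree $O(N)$. Quantifier elimination in a fixed number of variables \cite{BPR} describes the graph by sign conditions on $N^{O(1)}$ polynomials in $(\gamma,G)$, of degree $N^{O(1)}$.

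The graph has empty interior, so it lies in the zero set of a nonzero square-free polynomial of degree $N^{O(1)}$. View this as a polynomial in $G$. Away from the $N^{O(1)}$ zeros of its leading coefficient and discriminant, every continuous root is analytic in $\gamma$.
\end{proof}

As an example, take the W state, the equal superposition of the $N$ basis states with one excitation. It evolves into
\begin{equation*}
 \rho(t)=p\ket W\bra W+(1-p)\ket{0\cdots0}\bra{0\cdots0}.
\end{equation*}
With $z=(1-n_3)/2$ and $\nu=p(N+1)-1$, the Husimi function and its derivative are
\begin{align*}
 q&=(1-z)^{N-1}(1-p+\nu z),\\
 dq/dz&=N(1-z)^{N-2}(2p-1-\nu z).
\end{align*}
The last factor is affine in $z$ and equals $p(1-N)\le0$ at $z=1$. So the maximum is $q_{\max}=1-p$ for $p\le1/2$. For $p>1/2$ it occurs at $z=(2p-1)/\nu$, and
\begin{equation*}
 q_{\max}=p\Big[1+\frac{2p-1}{p(N-1)}\Big]^{1-N}.
\end{equation*}
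One of the directions $\pm\vec n$ has $z\ge1/2$, and there $q\le N2^{1-N}$. Corollary~\ref{cor:husimi} therefore gives
\begin{equation*}
 0\le p^2+(1-p)^2-q_{\max}^2-G\le N^{-1}+N^24^{1-N}.
\end{equation*}
Up to an error $O(1/N)$ that is uniform in time,
\begin{equation}\label{W}
 G=\begin{cases}
 p^2+(1-p)^2-p^2e^{2/p-4},& p\ge1/2,\\
 p^2,& p\le1/2 .
 \end{cases}
\end{equation}
We note two features.

(i) The limiting curve starts at $1-e^{-2}$ and equals $e^{-2\kappa t}$ once $\kappa t\ge\ln2$. At $\kappa t=\ln2$ its slope is continuous, while its second derivative jumps.

(ii) Exchanging system and environment in \eqref{AD} replaces $p$ by $1-p$. For any initial state, the correlation among the environments at $p$ thus equals that among the system qubits at $1-p$. This accounts for the mirror relation observed in \cite{Shi}, and it lets \eqref{W} describe the environments too.

\section{Conclusion}

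We have shown that the symmetric geometric measure of a multiqubit state is attained with one axis for each group of exchangeable qubits. For permutation-invariant states this reduces $2N$ angles to two, proves the conjecture of \cite{Mir}, and gives a polynomial-time algorithm. The same reduction holds for the Hellinger distance. In higher dimension identical bases are not always optimal, but they are within a factor of two for any number of parties.

These results rely on exchange symmetry, and for a state without it they add nothing to the elimination step of \cite{Shi}. We have not determined the best constant in $\Gu\le CG$, which lies in $[3/2,2]$. It also remains open whether identical bases become exactly optimal when $d\ge3$ is fixed and $N$ is large.

\appendix

\section{Proof of Theorem \ref{thm:fail}}\label{app:qudit}

\subsection{Two parties of any dimension $d\ge3$}

Let $\omega=e^{2\pi i/d}$, $Z\ket j=\omega^j\ket j$ and $X\ket j=\ket{j+1}$. Let $U$ be the Fourier unitary with $UZU^\dag=X$, and write $\tilde D=UDU^\dag$. Choose an orthonormal basis $D_1,\dots,D_{d-1}$ of the diagonal matrices in $V_0$. The $2(d-1)$ matrices $D_\alpha,\tilde D_\alpha$ are orthonormal, and we call their span $\mathcal W$. Define
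\begin{equation*}
 \Delta=\sum_\alpha(D_\alpha\otimes\tilde D_\alpha+\tilde D_\alpha\otimes D_\alpha),\qquad
 \rho=\frac{\id}{d^2}+\frac{\Delta}{2d}.
\end{equation*}
This $\rho$ is the equal mixture of the $2d$ product states $\ket j\otimes U\ket j$ and $U\ket j\otimes\ket j$.

Let $J$ be the map on $V_0$ that exchanges $D_\alpha$ with $\tilde D_\alpha$ and vanishes on $\mathcal W^\perp$. If $M_1,\dots,M_{d-1}$ is an orthonormal basis of $P'V_0$, then
\begin{equation*}
 F_\Delta(P\otimes P')=\sum_i\|PJM_i\|^2\le d-1 .
\end{equation*}
Equality holds when one party uses the eigenbasis of $Z$ and the other that of $X$, so $G(\Delta)=d-1$. If both use the same one of these two bases, the squared distance is $2(d-1)$. This proves the sharpness of \eqref{two}.

By compactness, it suffices to exclude equality for $P=P'$. Equality would force $M_i\in\mathcal W$ and $JM_i\in PV_0$ for all $i$. Then $PV_0$ would be a $J$-invariant subspace of $\mathcal W$. It would be spanned by eigenvectors $M=D\pm\tilde D$ of $J$, where $D=\sum_{m=1}^{d-1}a_mZ^m$.

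The matrix $M^2$ is diagonal in the same basis as $M$, so it lies in $\mathcal W+\mathbb R\id$. So do $D^2$ and $\tilde D^2$, and hence so does
\begin{equation*}
 D\tilde D+\tilde DD=\sum_{m,n=1}^{d-1}a_ma_n(1+\omega^{mn})X^nZ^m .
\end{equation*}
The matrices $X^nZ^m$ in this sum are orthogonal to each other and to $\mathcal W+\mathbb R\id$. All coefficients must vanish. Taking $n=m$ shows that $a_m=0$ unless $\omega^{m^2}=-1$. If there are $\lambda$ such values of $m$, then $d-1=\dim PV_0\le2\lambda$.

For odd $d$ we have $\lambda=0$. For even $d\ge4$, these values lie in $\{2,\dots,d-2\}$. No two of them are consecutive, since $\omega^{2m+1}\ne1$, so $2\lambda\le d-2$. Both cases give a contradiction.

\subsection{Any number of parties}

Write the local space as $\mathbb C^m\otimes\mathbb C^2$. Let $B=B_0\otimes\id$, where $B_0$ is real, diagonal and traceless, with distinct entries. For $f=1,\dots,m$ put
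\begin{equation*}
 X_f=\ket f\bra f\otimes\sigma_1/\sqrt2,\qquad Y_f=\ket f\bra f\otimes\sigma_2/\sqrt2 .
\end{equation*}
The operator
\begin{equation*}
 \Gamma=\sum_{f\ne g}\operatorname{sgn}(f-g)\,(X_f\otimes Y_g-Y_f\otimes X_g)
\end{equation*}
is swap invariant, lies in $V_0\otimes V_0$, and has $\|\Gamma\|^2=2m(m-1)$. Take $A=L\sum_iB_i+\sum_{i<j}\Gamma_{ij}$, where the subscripts name the parties acted on. The terms of $A$ remain mutually orthogonal after applying $1-E$, so
\begin{multline}\label{split}
 d^{2-N}\|A-EA\|^2=L^2d\sum_i\|B-P_iB\|^2\\
 +\sum_{i<j}\big[2m(m-1)-F_\Gamma(P_i\otimes P_j)\big].
\end{multline}

A basis with $PB=B$ consists of the vectors $\ket f\otimes\ket\pm$, where the qubit basis has an axis $\vec k_f$ that may depend on $f$. For two such bases, with axes $\vec k_f$ and $\vec\ell_g$,
\begin{equation*}
 F_\Gamma=\sum_{f\ne g}(k_{f1}\ell_{g2}-k_{f2}\ell_{g1})^2 .
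\end{equation*}

Let party $j$ use, for every $f$, the equatorial axis at angle $\pi j/N$. Since $\sum_{i<j}\sin^2[\pi(i-j)/N]=N^2/4$, we obtain for all $L$
\begin{equation*}
 d^{2-N}G(A)\le\binom N2m(m-1)\Big[2-\frac{N}{2(N-1)}\Big].
\end{equation*}

For a common basis with $PB=B$, Lagrange's identity gives
\begin{equation*}
 F_\Gamma\le2\Big(\sum_fk_{f1}^2\Big)\Big(\sum_fk_{f2}^2\Big)\le\frac{m^2}2 .
\end{equation*}
As $L\to\infty$, the uniform minimum of \eqref{split} stays bounded. Every limit point of the minimizers therefore satisfies $PB=B$, and
\begin{equation*}
 \liminf_{L\to\infty}d^{2-N}\Gu(A)\ge\binom N2m(m-1)\Big[2-\frac m{2(m-1)}\Big].
\end{equation*}
By Theorem~\ref{thm:two}, $G(A)>0$ for large $L$. The ratio of the two bounds is \eqref{ratio}.

\section{Proof of Proposition \ref{prop:ent}}\label{app:ent}

Take both Bloch vectors equal to $(0,0,\sqrt\eta)$, and take $T=\diag(\frac12,\frac14,-\frac12+\delta)$. At $\eta=\delta=0$ the eigenvalues of $\rho$ are $\frac1{16},\frac3{16},\frac3{16},\frac9{16}$, so $\rho$ is a full-rank state for small $\eta$ and $\delta$. We have to maximize $\Phi=\ln4+\Tr[(E\rho)\ln(E\rho)]$.

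Consider the axes $(\cos\theta,0,\pm\sin\theta)$, one sign for each qubit, and put $z=\sin^2\theta$. The outcome probabilities are $(1+c)/4$, twice, and $(1-c\pm2\sqrt w)/4$, where $c=\frac12-\delta z$ and $w=\eta z$. Thus $\Phi=g(c,w)$, where $g$ is analytic near $(\frac12,0)$ and
\begin{equation*}
 g=h(c)+\frac w{1-c}+\frac{2w^2}{3(1-c)^3}+O(w^3),
\end{equation*}
with $2h(c)=(1+c)\ln(1+c)+(1-c)\ln(1-c)$. At $(\frac12,0)$,
\begin{gather*}
 g_c=\tfrac12\ln3,\qquad g_w=2,\\
 g_{cc}=\tfrac43,\qquad g_{cw}=4,\qquad g_{ww}=\tfrac{32}3 .
\end{gather*}
By the implicit function theorem we can choose $\delta=r\eta+O(\eta^2)$, with $r=4/\ln3$, so that $\Phi$ has the same value at $z=0$ and $z=1$. Uniformly for $z\in[0,1]$,
\begin{equation*}
 \frac{d^2\Phi}{dz^2}=\frac43(r-2)(r-4)\,\eta^2+O(\eta^3).
\end{equation*}
This is negative for small $\eta>0$, since $2<r<4$. Hence $\Phi$ is strictly larger at $z=1/2$ than at the end points, which are the uniform measurements along the coordinate axes $\vec e_1$ and $\vec e_3$.

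It remains to check that these are the best uniform measurements. At $\eta=\delta=0$ a common axis gives $h(\bra nT\ket n)$. The global maxima of this function are $\pm\vec e_1$ and $\pm\vec e_3$, and they are nondegenerate. For small $\eta$, the global maxima lie in fixed small neighborhoods of these points, and each neighborhood contains exactly one critical point. For every $\eta$ the function is unchanged by reversing the sign of any component of $\vec n$, so $\pm\vec e_1$ and $\pm\vec e_3$ remain critical. They are therefore the only candidates, which completes the proof.

\end{document}
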